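# Noisy intermittency in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study area-preserving maps of the torus with a parabolic fixed point of order $\gamma>1$, under additive noise of strength $\epsilon$. Artuso, Cavallasca and Cristadoro argued heuristically that correlations decay as $n^{-(\gamma+3)/(\gamma-1)}$, and that noise cuts off this law at a time of order $\epsilon^{-(2\gamma-2)/(3\gamma+1)}$. We prove both exponents for the noisy maps, for every $\gamma>1$, and determine the whole crossover. The transition kernel converges in total variation to a limit built from one exploding diffusion that depends only on $\gamma$. This gives exact asymptotics for the spectral gap, the slow eigenvalues, the distance to equilibrium, the survival probability and the correlation functions.

## I. Introduction

Chaotic orbits of a Hamiltonian system slow down whenever they approach a marginally stable structure. These laminar episodes give power-law tails to recurrence times and correlations [2]. Weak noise eventually ends each episode, so at long times the tails become exponential. For systems with islands this crossover has been explored by simulations and random-walk models [3,4].

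In one dimension the standard example is the Pomeau-Manneville map [5]. Its noisy motion near the marginal point is described by a first-order Langevin equation [6,7]. The crossover time has been estimated by balancing deterministic against diffusive escape [8].

The simplest two-dimensional examples are area-preserving maps whose hyperbolicity degenerates at one parabolic fixed point [9,10]. Artuso, Cavallasca and Cristadoro [1] introduced a family with a tunable order $\gamma$. From scaling arguments and simulations they predicted a correlation decay $n^{-\alpha}$ and a crossover time $t_c\propto\epsilon^{-\beta}$, where

$$\alpha=\frac{\gamma+3}{\gamma-1},\qquad \beta=\frac{2\gamma-2}{3\gamma+1}.\tag{1}$$

The rigorous mixing rates known to us for this class concern smooth noiseless maps with $\gamma=3$. Liverani and Martens [10] proved the bound $n^{-2}\log^4n$, using an auxiliary random perturbation as a tool. Eslami and Liverani [11] obtained $n^{-3}$ up to logarithms, and left other orders open. For noisy maps there are general bounds on the dissipation time in terms of mixing rates [12,13], but they miss the exponent $\beta$. Even granting the rate $n^{-\alpha}$ for $H^1$ observables, the bound of [13] for Gaussian noise is $\epsilon^{-2\beta}$.

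Here we solve the noisy problem to leading order. The answer is expressed through the diffusion

$$dX=Y\,dt,\qquad dY=\operatorname{sign}(X)|X|^\gamma\,dt+\sigma\,dW,\tag{2}$$

which explodes at a random time $\zeta$. Take $\sigma=1$. Let $\Phi(t)$ be the integral over initial points of the probability that $\zeta>t$, and let $\lambda$ be the exponential decay rate of $\Phi$. For the maps and noise of [1], set $t_c=(\sqrt3\,\pi/\epsilon)^\beta$. We prove that the spectral gap is asymptotic to $\lambda/t_c$, and that

$$C_{AB}(n)=\tfrac14\,t_\epsilon^{-\alpha}\,\Phi(n/t_\epsilon)\,\Big[\big(A(0)-\mu(A)\big)\big(B(0)-\mu(B)\big)+o(1)\Big],\qquad t_\epsilon\sim t_c.\tag{3}$$

Here $C_{AB}$ is the noise-averaged correlation and $\mu$ is normalized area. The observables need only be bounded and continuous at the fixed point. Equation (3) holds uniformly from well inside the power-law regime up to $n=\infty$.

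Section II defines the model. Section III contains deterministic estimates on laminar phases. In section IV we show that an orbit starting away from the fixed point reaches equilibrium in a time much shorter than $t_c$. Section V derives the diffusion limit, and section VI states and proves the main results, Theorems 1–4. Conclusions are in section VII.

## II. The model

On $\mathbb T^2=[-\pi,\pi)^2$ we consider

$$T(x,y)=(x+y+f(x),\;y+f(x)).\tag{4}$$

Write $|x|_{\mathbb T}$ for the distance from $x$ to $2\pi\mathbb Z$. We assume:

- $f\in C^1(\mathbb R)$, $f(0)=0$ and $f(x+2\pi)=f(x)+2\pi$.
- $f'(x)\sim\gamma|x/b|^{\gamma-1}$ as $x\to0$, for some $b>0$ and $\gamma>1$.
- Off $2\pi\mathbb Z$, $f'$ is positive and locally Lipschitz, with $|f''(x)|\le C|x|_{\mathbb T}^{\gamma-2}$ almost everywhere.

The family of [1], $f(x)=\pi\operatorname{sign}(x)|x/\pi|^\gamma$ on $[-\pi,\pi]$, has $b=\pi$. The map $f(x)=x-\sin x$ of [9,10] has $\gamma=3$ and $b=\sqrt6$.

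The noisy dynamics is

$$z_j=T(z_{j-1})+\epsilon\,\xi_j,\qquad z_j=(x_j,y_j).\tag{5}$$

The vectors $\xi_j=(\xi_j^x,\xi_j^y)$ are i.i.d. and centered. Their density $g$ is bounded, compactly supported, and bounded away from zero on some disc. Let $\varsigma^2$ be the variance of $\xi^y$. In [1], $g$ is uniform on $(-1,1)^2$ and $\varsigma^2=1/3$. The measure $\mu$ is stationary.

Lift an orbit to the plane and put $\Delta x_j=x_{j+1}-2x_j+x_{j-1}$. For $j\ge1$ we have $y_j=x_j-x_{j-1}-\epsilon(\xi_j^x-\xi_j^y)$ and

$$\Delta x_j=f(x_j)+e_j,\qquad e_j=\epsilon(\xi^x_{j+1}-\xi^x_j+\xi^y_j).\tag{6}$$

A *pseudo-orbit* is any solution of $\Delta x_j=f(x_j)+e_j$ with $|e_j|\le C\epsilon$, for a fixed large $C$. This notion is invariant under time reversal.

Let $p_n(z,z')$ be the transition density with respect to $\mu$. The involution $\mathcal R(x,y)=(x,-y-f(x))$ reverses $T$ [10]. A direct computation for $n=1$, followed by composition, gives

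$$p_n(z,z')=p_n^*(\mathcal Rz',\mathcal Rz).\tag{7}$$

The star denotes the chain (5) with noise $(\xi^y-\xi^x,\xi^y)$. This chain satisfies the same assumptions, with the same $\varsigma$.

Throughout, $\epsilon$ is small. The positive constants $C,c$ do not depend on $\epsilon$ or on the initial point.

### A. Dynamical indicators

Let $Pu(z)=\mathbb E_z u(z_1)$ and $\Pi u=\mu(u)$. The operator $P$ is compact on bounded Borel functions, and its nonzero spectrum is the same on every $L^p$. Operator norms without a subscript refer to the supremum norm. We study

$$d_n(z)=\|P^n(z,\cdot)-\mu\|_{\rm TV},\qquad C_{AB}(n)=\int B\,P^nA\,d\mu-\mu(A)\mu(B),$$

where the total variation distance is the supremum over sets. As in [1], the survival probability $p_\Omega(n)$ is the probability that an orbit started uniformly in $\Omega$ stays there up to time $n$.

We work with the strip $U=\{|x|_{\mathbb T}<r\}$, where $r$ is a small constant fixed in Lemma 2. Define

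$$\tau=\min\{j\ge0:z_j\notin U\},\qquad Q^nu(z)=\mathbb E_z[u(z_n);\,\tau>n],\qquad h_n=Q^n1,\qquad \phi_n=\mu(h_n).$$

### B. Scaling variables

Put $\kappa=2/(\gamma-1)$. Then $\gamma\kappa=\kappa+2$, $\alpha=2\kappa+1$ and $1/\beta=\kappa+3/2$. Set

$$t_c=\Big(\frac b{\varsigma\epsilon}\Big)^{\beta},\qquad \Gamma_n(x,y)=\frac1b\,(n^\kappa x,\;n^{\kappa+1}y),\qquad \Gamma=\Gamma_{t_c},\qquad K_R=[-R,R]^2.\tag{8}$$

Fix any $a$ with $1/(\kappa+2)<a<\beta$; note that $1/(\kappa+2)=(\gamma-1)/(2\gamma)$. Choose $q\in(2,\kappa+2)$ close to $\kappa+2$, and then $a_0,a_1$, so that

$$\frac{q-1}{\kappa+2}>\kappa\beta,\qquad \frac{\kappa+3-q}{\kappa+2}<a_0<a_1<a.\tag{9}$$

This is possible because $(\kappa+1)(\kappa+3/2)>\kappa(\kappa+2)$. We use four time scales,

$$\ell_*=\lfloor c_*\epsilon^{-1/(\kappa+2)}\rfloor\ \ll\ n_0=\lceil\epsilon^{-a_0}\rceil\ \ll\ m=\lceil\epsilon^{-a_1}\rceil\ \ll\ N=\lceil t_c\rceil.$$

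## III. Laminar phases

Call a pseudo-orbit $x_0,\dots,x_\ell$ *laminar* if $|x_j|\le5r$ for all $j$. A lift is determined by the lifts of two consecutive $x_j$. If $z_1,\dots,z_\ell\in U$ and $\ell\ge2$, then Eq. (6) shows that the lift with $|x_1|,|x_2|<r$ makes $x_0,\dots,x_\ell$ laminar. If also $z_0\in U$, this is the lift starting in $[-\pi,\pi)^2$.

For a segment of length $\ell$, define $E_j$ by $E_0=E_1=0$ and $\Delta E_j=e_j$. Put $\omega=\ell\max_{j<\ell}|e_1+\dots+e_j|$, so that $|E_j|\le\omega$. Then

$$\omega\le C\epsilon\ell^2,\qquad (\mathbb E\,\omega^4)^{1/4}\le C\epsilon\ell^{3/2}.\tag{10}$$

The first bound holds for every pseudo-orbit. The second holds for the chain, by Doob's inequality. We choose $c_*$ so that $\omega\le\ell^{-\kappa}$ whenever $\ell\le\ell_*$. Summing Eq. (6) twice gives

$$x_j=x_0+j(x_1-x_0)+\sum_{0<i<j}(j-i)f(x_i)+E_j.\tag{11}$$

Our first estimate is a discrete form of the classical Keller-Osserman bound.

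**Lemma 1.** *A laminar segment satisfies $|x_j|\le C(1+\min(j,\ell-j))^{-\kappa}+3\omega$.*

*Proof.* Put $\hat x=x-E$, so that $\Delta\hat x_j=f(x_j)$. Suppose $\hat x_j>2\omega$ with $0<j<\ell$. Then $\Delta\hat x_j>0$, so $\hat x$ increases in at least one time direction, say forwards. From then on it keeps increasing, and $\hat x/2\le x\le5r$ gives $\Delta\hat x\ge c\,\hat x^\gamma$.

Hence a value $v$ of $\hat x$ is doubled within $Cv^{-1/\kappa}$ steps, unless the segment ends first. Since $\hat x\le10r$, summing over the doublings gives $\ell-j\le C\hat x_j^{-1/\kappa}$. Negative values are treated in the same way. ∎

Freeze the noise and let $i=\lfloor\ell/3\rfloor$. On $\{\tau>\ell\}$, both $|x_i|$ and $|x_{2i}|$ are at most $C(\ell^{-\kappa}+\omega)$. Since $f'\ge0$, we have $\partial x_{2i}/\partial y_i\ge i$ at fixed $x_i$. Area preservation therefore gives

$$\mu\{z_0:\tau>\ell\}\le C(\ell^{-\kappa}+\omega)^2/\ell.\tag{12}$$

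By stationarity $\phi_n-\phi_{n+1}$ is nonincreasing. Combining this with Eqs. (10) and (12), for $n=O(t_c)$ we get

$$\phi_n\le Cn^{-\alpha},\qquad \phi_n-\phi_{n+k}\le Ck\,n^{-\alpha-1}.\tag{13}$$

The next lemma measures how nearby orbits separate while they approach the fixed point.

**Lemma 2.** *If $r$ is small enough, there are constants $b_1,j_*,C_0$ with the following property. Let $x,\tilde x$ be laminar segments of length $\ell$, possibly equal, both with $\omega\le\ell^{-\kappa}$. Suppose $x_0=\tilde x_0$ and $|x_0|\ge b_1j_0^{-\kappa}$ for an integer $j_0\in[j_*,\ell/C_0]$. Let $W_j$ be the mean of $f'$ between $x_j$ and $\tilde x_j$. If*

$$\Delta\delta_j=W_j\delta_j\ \ (2j_0<j<\ell),\qquad \delta_{2j_0}\ge vj_0,\qquad \delta_{2j_0+1}-\delta_{2j_0}\ge v>0,$$

*then $\delta_{j+1}-\delta_j\ge c\,v\,(\ell/j_0)^{q-1}$ for $\ell/4\le j<\ell$.*

*Proof.* Choose $\eta>0$ so small that

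$$\Theta:=\frac{(1-\eta)^\gamma}{1+\eta}(\kappa+2)(\kappa+1)>q(q-1).$$

Choose $r$ so that $f'(x)/(\gamma|x/b|^{\gamma-1})\in[1-\eta,1+\eta]$ for $0<|x|\le5r$. Define $b_1$ by $(1+\eta)(b_1/b)^{\gamma-1}=\kappa(\kappa+1)$.

We treat $x_0>0$; the other sign is identical. The sequence $u_j=b_1(j+j_0)^{-\kappa}$ satisfies

$$\Delta u_j\ge b_1\kappa(\kappa+1)(j+j_0)^{-\kappa-2}\ge f(u_j).$$

We claim that $u_j-\hat x_j\le C_1\ell^{-\kappa}$ for $0\le j\le\lfloor\ell/2\rfloor$, where $C_1\ge1$ is a constant. At the two endpoints this follows from the hypothesis and Lemma 1. At an interior maximum violating the claim we would have $x_j<u_j$. Then $\Delta(u-\hat x)_j\ge f(u_j)-f(x_j)>0$, which is impossible at a maximum.

It follows that $x_j,\tilde x_j\ge(1-\eta)u_j$ whenever $j+j_0\le c_0\ell$, for a small constant $c_0\le1/4$. In this range $W_j\ge\Theta(j+j_0)^{-2}$. Take $C_0=8/c_0$.

For $j_*$ large, $\Delta(j+j_0)^q\le\Theta(j+j_0)^{q-2}$. By induction, $\delta_j$ and its increments dominate those of $c\,v\,j_0^{1-q}(j+j_0)^q$ for $2j_0\le j\le c_0\ell-j_0$. After that the increments of $\delta$ cannot decrease. ∎

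Along a pseudo-orbit, let $D$ solve $\Delta D_j=f'(x_j)D_j$ with $D_0=0$ and $D_1=1$. Put $\Lambda_j=D_{j+1}-D_j$.

**Lemma 3.** *For every pseudo-orbit with $|x_0|_{\mathbb T}\ge r$ and every $j\ge1$,*

$$\Lambda_j\ge c\min(j,\ell_*)^{q-1},\qquad D_j\ge\underline D_j:=c\,j\min(j,\ell_*)^{q-1}.\tag{14}$$

*Proof.* The sequence $\Lambda$ is nondecreasing, so it suffices to bound $\Lambda_j$ for $j\le\ell_*$. Split $\{0,\dots,j\}$ into $k+1$ blocks, starting a new block at each time outside the strip. At each such time $t\ge1$ we have $\Lambda_t\ge(1+c)\Lambda_{t-1}$, because $D_t\ge\Lambda_{t-1}$ and $f'(x_t)\ge c$.

Some block $\{t,\dots,t+\ell\}$ has at least $(j+1)/(k+1)$ elements. Apply Lemma 2 to it, with $j_0$ a constant and $v=\Lambda_t$. This gives $\Lambda_{t+\ell}\ge c(\ell+1)^{q-1}\Lambda_t$, an inequality that is trivial for bounded $\ell$. Thus

$$\Lambda_j\ge c\,(1+c)^k\big(j/(k+1)\big)^{q-1}\ge c'j^{q-1}.\qquad∎$$

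## IV. Loss of memory

We now follow curves of initial conditions, as in the method of standard pairs [14]. The noise supplies the curves.

Fix $z_0\notin U$ and put $s=\epsilon\xi_1^y$. Freeze $\xi_1^x-\xi_1^y$ and $\xi_2,\xi_3,\dots$, and let $s$ range over $\mathbb R$. The terms $e_j$ do not depend on $s$, and

$$\partial_sx_j=D_j,\qquad \partial_sy_j=D_j-D_{j-1}.$$

The joint density of $\xi_1^x-\xi_1^y$ and $s$ is at most $C/\epsilon$ and is supported in $|s|\le C\epsilon$.

For $k\ge1$, a *$k$-cell* is a maximal interval of $s$ on which $|x_k(s)|_{\mathbb T}\ge r$. Its length is at most $2\pi/\underline D_k$.

**Lemma 4.** *If $k\le N$ and $s,\tilde s$ lie in one $k$-cell, then $D_k(s)\le CD_k(\tilde s)$.*

*Proof.* Let $\bar D$ be the solution in Lemma 3 for the reversed pseudo-orbit $x_k,x_{k-1},\dots$. The Wronskian identity reads

$$D_{k-i}\bar D_{i+1}-D_{k-i-1}\bar D_i=D_k.$$

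Since $D$ is increasing, it gives $D_{k-i}/D_k\le1/\bar\Lambda_i$ for $1\le i<k$. Put $\delta_i=|x_{k-i}(\tilde s)-x_{k-i}(s)|$. Integrating along the cell and using Eq. (9), we find $\eta_0>0$ such that

$$\delta_i\le C\min(i,\ell_*)^{1-q}\le Ci^{-\kappa-2\eta_0},\qquad 1\le i\le k\le N.\tag{15}$$

The ratios $R_j=D_{j+1}/D_j\ge1$ satisfy $R_j=2+f'(x_j)-1/R_{j-1}$, with $R_1=2+f'(x_1)$. Both $\log R$ and $1/R$ are 1-Lipschitz on $[1,\infty)$. Hence

$$\Big|\log\frac{D_k(s)}{D_k(\tilde s)}\Big|\le\sum_{0<i<k}i\,V_i,\qquad V_i=\big|f'(x_{k-i}(s))-f'(x_{k-i}(\tilde s))\big|.$$

Let $\bar x_i$ be the maximum of $|x|_{\mathbb T}$ between the two points. Then $\delta_i\le2\bar x_i$, and $|x|_{\mathbb T}\ge\bar x_i/2$ on at least a quarter of that interval. The noise cancels in the difference of the two orbits, so $\Delta\delta_i\ge c\,\bar x_i^{\gamma-1}\delta_i$.

Also $V_i\le C\min(\bar x_i^{\gamma-1},\bar x_i^{\gamma-2}\delta_i)$. For the second bound use $f''$ when $\delta_i\le\bar x_i/2$, and use the first bound otherwise. Distinguishing whether $\bar x_i\le i^{-\kappa-\eta_0}$, we obtain

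$$V_i\le C\,i^{-2-\eta_0(\gamma-1)}+C\,i^{\kappa+\eta_0}\Delta\delta_i.$$

The first term is summable against $i$. For the second, $\delta$ is convex and nonincreasing, so Eq. (15) yields

$$\sum_{L\le i<k}\Delta\delta_i\le\delta_{L-1}-\delta_L\le CL^{-1-\kappa-2\eta_0}.$$

The block $L\le i<2L$ therefore contributes at most $CL^{-\eta_0}$. Sum over dyadic $L$. ∎

Lemma 4 holds for every realization of the noise, however long the orbit lingers near the origin. This allows a direct estimate of the probability of a long laminar phase,

$$\psi(j,\ell)=\mathbb P_{z_0}(z_j\notin U;\ z_{j+1},\dots,z_{j+\ell}\in U).$$

**Lemma 5.** *For $z_0\notin U$, $0\le j\le N$ and $2\le\ell\le\ell_*$, with $\underline D_0=1$,*

$$\psi(j,\ell)\le C\ell^{-\kappa-q}\Big(1+\frac1{\epsilon\underline D_j}\Big).\tag{16}$$

*Proof.* Let $j\ge1$. On a $j$-cell, $x_{j+1}$ and $x_{j+2}$ vary by bounded amounts, so only boundedly many laminar lifts occur. In each of them, Lemma 1 confines $x_{j+i}$, with $i=\lfloor\ell/2\rfloor$, to an interval of length $C\ell^{-\kappa}$.

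Throughout the cell $\Lambda_j\ge cD_j$. Lemma 3, started at time $j$, then gives $D_{j+i}\ge c\,\ell^qD_j$. The relevant values of $x_j$ thus have measure at most $C\ell^{-\kappa-q}$. By Lemma 4 they occupy a fraction at most $C\ell^{-\kappa-q}$ of the cell. The cells meeting $|s|\le C\epsilon$ have total length at most $C(\epsilon+1/\underline D_j)$, which proves the bound.

For $j=0$, argue directly on $|s|\le C\epsilon$, using $D_i\ge c\,\ell^q$. ∎

We have $\sum_{j\le N}1/\underline D_j\le C$ and $N\le C/\epsilon$. Therefore

$$\sum_{j\le N}\psi(j,\ell_*)\le C\epsilon^{\theta_0},\qquad \theta_0=\frac{q-2}{\kappa+2}>0.\tag{17}$$

By Eq. (9), $\epsilon\underline D_j\to\infty$ uniformly for $j\ge n_0/2$. Decompose according to the last time outside $U$. For fixed $L\ge2$ and $n_0\le k\le N$, this gives

$$\mathbb P_{z_0}(z_{k-L+1},\dots,z_k\in U)\le CL^{1-\kappa-q}+C\epsilon^{\theta_0}.\tag{18}$$

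**Lemma 6.** *If $z,z'\notin U$ and $4n_0\le n\le N$, then $p_n(z,z')\ge c$.*

*Proof.* We first claim that, for $2n_0\le k\le N$, the law of $z_k$ dominates a mixture of curve measures with total weight at least $c$. A curve measure here is the measure $dx$ on the graph of a $C^1$ function $G$ over an interval of length $4\pi$, with $0\le G'\le1$, projected to the torus.

The density $g$ is bounded below on some parallelogram

$$\mathcal P=\{|\xi^x-\xi^y-u_0|\le c_1,\ |\xi^y-s_0|\le2c_1\}.$$

Let $\mathcal P'$ be its part with $|\xi^y-s_0|\le c_1$. By Eq. (18), with $L$ a large constant, some $j\in(k-4-L,k-4]$ satisfies $\mathbb P_z(z_j\notin U,\ \xi_1\in\mathcal P')\ge c$.

The $j$-cells have length $o(\epsilon)$, so those meeting $\mathcal P'$ lie in $\mathcal P$. Let $I$ be such a cell. Between its endpoints, the difference of the $x$-coordinates grows by at least $f(2\pi-r)-f(r)\ge\pi$ at each step after $j$. At time $k$ its image is therefore a graph over an interval of length at least $4\pi$, with slope $1-D_{k-1}/D_k\in[0,1]$.

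Lemma 4 gives $D_k\le CD_j\le C'/|I|$ on $I$. Thus the cell contributes a curve measure with weight at least $c|I|/\epsilon$. Summing over cells and integrating over the frozen variables proves the claim.

Now write $n=k+k'$ with $k,k'\ge2n_0$. Apply the claim to the chain from $z$ at time $k$, and to an independent starred chain from $\mathcal Rz'$ at time $k'$. For two graphs $G,G^*$, the difference $z_k-\mathcal Rz^*_{k'}$ is

$$\Psi(x,x')=\big(x-x',\ G(x)+G^*(x')+f(x')\big).$$

The Jacobian of $\Psi$ is bounded above. Moreover, $\Psi$ covers the torus. Indeed, any value of $x-x'$ modulo $2\pi$ can be held fixed while $x'$ runs over an interval of length $2\pi$, and the second component then increases continuously by at least $2\pi$. Hence $\Psi$ pushes $dx\,dx'$ to a measure at least $c\mu$.

The law of $z_k-\mathcal Rz^*_{k'}$ therefore dominates $c\mu$. By Eq. (7), its density is $v\mapsto\int p_k(z,w+v)\,p_{k'}(w,z')\,d\mu(w)$. This function is continuous, and its value at $v=0$ is $p_n(z,z')$. ∎

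**Proposition 7.** *There is $\theta>0$ such that $d_n(z)\le C\epsilon^\theta$ for all $z\notin U$ and $n\ge m$. Consequently, for every $z$ and $n\ge m$,*

$$d_n(z)\le h_{n-m}(z)+C\epsilon^\theta.\tag{19}$$

*Proof.* Let $\mathcal G=\{h_{\ell_*}\le1/2\}$ and $m_0=4n_0+\ell_*$. By Lemma 6 and the strong Markov property, $P^{m_0}(w,\cdot)\ge c\,\mu|_{U^c}$ for $w\in\mathcal G$. By Eqs. (17) and (13),

$$\mathbb P_z(z_k\notin\mathcal G)\le C\epsilon^{\theta_0}\quad(z\notin U,\ k\le N),\qquad \mu(\mathcal G^c)\le C\ell_*^{-\alpha}.$$

Couple the chain from $z$ with a stationary chain at multiples of $m_0$. Whenever both are in $\mathcal G$, they can be made to meet at the next attempt with probability at least $c$. After $K=\lceil\log^2\epsilon\rceil$ attempts, the probability of failure is at most

$$(1-c)^K+CK(\epsilon^{\theta_0}+\ell_*^{-\alpha}).$$

Since $Km_0\le m$ and $d_n$ is nonincreasing, the first assertion follows. Equation (19) follows by stopping at $\tau$. ∎

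## V. Noise effects near the fixed point

Write $\mathbf P_w^\sigma$ for the law of Eq. (2) started at $w\in\mathbb R^2$. Define

$$\Phi_\sigma=\int\mathbf P^\sigma_w(\zeta>1)\,dw,\qquad S_tu(w)=\mathbf E^1_w[u(X_t,Y_t);\,\zeta>t],\qquad \Phi(t)=\int S_t1\,dw.$$

Brownian scaling gives $\Phi(t)=t^{-\alpha}\Phi_\sigma$ with $\sigma=t^{1/\beta}$. Overdamped analogues of this explosion problem appear in [15], and killed Langevin dynamics in bounded domains is studied in [16].

We need two facts for $\sigma>0$.

*Full support.* The law at time $t$, on the event $\zeta>t$, charges every nonempty open set. To see this, take a smooth curve $X$ with prescribed initial and final positions and velocities, and define $W$ from Eq. (2). Then use continuity of the solution in $W$ and the full support of Wiener measure.

*No atoms.* We have $\mathbf P_w^\sigma(\zeta=t)=0$ for all $w$ and $t$. For all but countably many $t'$, the identity $\mathbf P^\sigma_{w'}(\zeta=t')=0$ holds for almost every $w'$. Choose such a $t'<t$. The law at time $t-t'$ is absolutely continuous, by Girsanov's theorem applied up to the exit from each compact set. The Markov property now gives the assertion.

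For $\sigma=0$, use the energy $H=Y^2/2-|X|^{\gamma+1}/(\gamma+1)$ and the time along an orbit as canonical coordinates. In these coordinates $\{\zeta=1\}$ is clearly a null set. Each $H\ne0$ carries two orbits, with total lifetime $L_\pm|H|^{-1/(\alpha+1)}$, where $\pm=\operatorname{sign}H$. Evaluating $\int dX/Y$, and then integrating $(L_\pm|H|^{-1/(\alpha+1)}-1)_+$ over $H$, gives

$$\Phi_0=\frac2\alpha\big(L_+^{\alpha+1}+L_-^{\alpha+1}\big),\tag{20}$$

where, with $\mathrm B$ the Euler beta function,

$$L_+=\frac{\sqrt2\;\mathrm B\big(\frac1{\gamma+1},\frac1{\alpha+1}\big)}{(\gamma+1)^{\gamma/(\gamma+1)}},\qquad L_-=\frac{\sqrt2\;\mathrm B\big(\frac12,\frac1{\alpha+1}\big)}{(\gamma+1)^{\gamma/(\gamma+1)}}.$$

### A. Diffusion approximation

**Lemma 8.** *Suppose $\epsilon\to0$, $n\to\infty$, $(n/t_c)^{1/\beta}\to\sigma<\infty$ and $\Gamma_nz_0\to w$. Here $n$ need not be an integer. On a suitable probability space, almost surely, $\Gamma_nz_{\lfloor nt\rfloor}\to(X_t,Y_t)$ locally uniformly on $[0,\zeta)$, and $\tau/n\to\zeta$.*

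*Proof.* By Donsker's theorem and Skorokhod's representation, we may assume that the rescaled partial sums of $\epsilon\xi^y_j$ converge locally uniformly to $\sigma W$. The contribution of $\xi^x$ to $X$ is $O(\epsilon n^{\kappa+1})\to0$ on bounded time intervals.

In the rescaled variables, Eq. (5) is then an Euler scheme for Eq. (2). Its force converges locally uniformly to a locally Lipschitz function. Gronwall's inequality gives convergence before $\zeta$, and hence $\liminf\tau/n\ge\zeta$.

If $\zeta<\infty$, then $X$ is unbounded near $\zeta$. If $\tau/n\ge\zeta+\eta$ along a subsequence, for some $\eta>0$, Lemma 1 would bound $X$ on $[\zeta/2,\zeta)$. This is a contradiction. ∎

**Proposition 9.** *The function $\sigma\mapsto\Phi_\sigma$ is finite, positive and continuous on $[0,\infty)$. If $\epsilon\to0$ and $n\to\infty$ with $n=O(t_c)$, then*

$$\phi_n\sim\Big(\frac b{2\pi}\Big)^2t_c^{-\alpha}\,\Phi(n/t_c),\tag{21}$$

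*and the images under $\Gamma_n$ of the measures $n^\alpha h_n\,d\mu$ are tight.*

*Proof.* Consider the two-sided stationary chain, and let $k=\lfloor\eta n\rfloor$ with $\eta$ small. By Eq. (13), the probability of staying in $U$ during $[0,n]$ but not during $[-k,n]$ is at most $C\eta\,n^{-\alpha}$.

Suppose the chain stays in $U$ during $[-k,k]$, and $\omega\le Mn^{-\kappa}$ on that segment. Lemma 1 and Eq. (11) then give $\Gamma_nz_0\in K_R$ for some $R=R(M,\eta)$. By Eqs. (10) and (12), the probability of staying with $\omega>Mn^{-\kappa}$ is at most $C_\eta M^{-2}n^{-\alpha}$. Choosing $\eta$ small and then $M$ large proves tightness.

Now let $(n/t_c)^{1/\beta}\to\sigma$. Lemma 8 gives $h_n(\Gamma_n^{-1}w)\to\mathbf P^\sigma_w(\zeta>1)$ for almost every $w$. Since $d\mu=(b/2\pi)^2n^{-\alpha}dw$, dominated convergence and tightness yield $n^\alpha\phi_n\to(b/2\pi)^2\Phi_\sigma$.

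This limit is finite by Eq. (13). It is positive by full support, or by Eq. (20) when $\sigma=0$. Since the convergence holds along every such sequence, a diagonal argument gives continuity in $\sigma$. Equation (21) follows by taking subsequences. ∎

### B. Convergence in total variation

Weak convergence is not enough to control the spectrum. To strengthen it we use a standard splitting of the noise (see [17]). Write $g=p\,g_0+(1-p)g_1$, where $0<p<1$ and $\sqrt{g_0}$ is smooth and compactly supported. Call a step *smooth* if it is drawn from $g_0$.

Condition on the set of smooth steps and on the values of the other steps. Squared Hellinger distance is subadditive for product measures. Therefore, translating the smooth $\xi_i$ by fixed vectors $v_i$ changes the conditional law in total variation by at most

$$C\Big(\sum|v_i|^2\Big)^{1/2}.\tag{22}$$

**Lemma 10.** *For each $t>0$,*

$$\lim_{R\to\infty}\ \limsup_{\epsilon\to0}\ \sup_{\Gamma z\notin K_R}h_{\lfloor tt_c\rfloor}(z)=0.$$

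*Proof.* First suppose $|x_0|\ge Rb\,t_c^{-\kappa}$. Take $\ell=\lfloor t't_c\rfloor$, with $t'\le t$ so small that $\mathbb P(\omega>\ell^{-\kappa})$ is as small as we wish. Put $j_0=\lceil(b_1/bR)^{1/\kappa}t_c\rceil$, so that $j_0/\ell$ is small for large $R$. Let $\mathcal E$ be the set of noise sequences with $\tau>\ell$ and $\omega\le\ell^{-\kappa}$.

Suppose two elements of $\mathcal E$ differ only by increments $v_i\ge0$ of $\xi_i^y$, for $i\le j_0$. The difference of their orbits satisfies $\delta_0=\delta_1=0$ and $\Delta\delta_j=W_j\delta_j+\epsilon v_j$. Lemma 2 applies with $v=\epsilon\sum v_i$, while Lemma 1 gives $\delta_{\lfloor\ell/2\rfloor}\le C\ell^{-\kappa}$. Hence

$$\sum v_i\le v_*:=C_{t'}\,(j_0/\ell)^{q-3/2}\sqrt{j_0}.$$

With probability tending to one, the number $k$ of smooth steps among the first $j_0$ is at least $pj_0/2$. Translate each of them vertically by $2iv_*/k$, for $i=1,\dots,M$. The $M$ preimages of $\mathcal E$ are disjoint. By Eq. (22),

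$$\mathbb P(\mathcal E)\le\frac1M+CM\frac{v_*}{\sqrt{j_0}}+o(1).$$

This is small if we choose $M$ large and then $R$ large.

It remains to treat $|x_0|<Rb\,t_c^{-\kappa}$ and $|y_0|\ge R'b\,t_c^{-\kappa-1}$, with $R'$ much larger than $R$. By Eqs. (10) and (11), with high probability $|x_j|$ reaches $Rb\,t_c^{-\kappa}$ before time $tt_c/2$. Apply the first case from that moment, with $t/2$ in place of $t$. ∎

From now on we identify functions on $[-\pi,\pi)^2$ with functions on $\mathbb R^2$, using $\Gamma$ and extension by zero. The resulting identification of operators preserves products, operator norms and nonzero spectra.

**Proposition 11.** *If $\epsilon\to0$ and $n/t_c\to t\in(0,\infty)$, then $\|Q^n-S_t\|\to0$. For $t>0$ the operator $S_t$ is compact, maps bounded functions into $C_0(\mathbb R^2)$, and is norm continuous in $t$.*

*Proof.* We compare with the force-free chain, in the spirit of the parametrix method [18]. Let $J(x,y)=(x+y,y)$, and let $P_0$ be the transition operator of $z\mapsto Jz+\epsilon\xi$. Let $\nu_k$ be the law of $\sum_{i=0}^{k-1}J^i\xi_{i+1}$. We first show that

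$$\|\nu_k(\cdot-v)-\nu_k\|_{\rm TV}\le C\big(|v^x|k^{-3/2}+|v^y|k^{-1/2}\big)+Ce^{-ck}.\tag{23}$$

Except with probability $Ce^{-ck}$, the first and last thirds of the indices each contain at least $pk/6$ smooth steps. Since $J^i(0,1)=(i,1)$, we can produce the displacement $v$ by one common vertical shift in each group. Both shifts have size $O(|v^x|/k^2+|v^y|/k)$. Equation (22) then gives Eq. (23).

Let $S^0_\eta$ be the Gaussian kernel of Eq. (2) with the force removed and $\sigma=1$. Put $n'=\lfloor\eta t_c\rfloor$. By the central limit theorem, the rescaled law $P_0^{n'}(z,\cdot)$ converges weakly to $S_\eta^0(w,\cdot)$ when $\Gamma z\to w$. By Eq. (23), convolving these laws with a narrow mollifier changes them little in total variation. The mollified laws converge in total variation, so the original laws do too.

Next, $T(z)=J(z+(0,f(x)))$. For $|u|\le1$ and $k=n'-j$, the conditional mean increment of $P_0^{n'-j}u(z_j)$ is therefore

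$$P_0^ku\big(z_j+(0,f(x_j))\big)-P_0^ku(z_j).$$

While $\Gamma z_j\in K_{3R}$, we have $|f(x_j)|/\epsilon\le C_Rt_c^{-1/2}$. By Eq. (23), the increment is then at most $C_R(kt_c)^{-1/2}+Ce^{-ck}$. For each fixed $k$ it also tends to zero with $\epsilon$, because translations are continuous in $L^1$. By dominated convergence, the sum of these increments is at most $C_R\sqrt\eta+o(1)$.

Starting from $K_{2R}$, the probability of leaving $K_{3R}$ within $n'$ steps is small for small $\eta$, by Doob's inequality. Stopping at that exit time gives

$$\lim_{\eta\to0}\ \limsup_{\epsilon\to0}\ \sup_{\Gamma z\in K_{2R}}\|Q^{n'}(z,\cdot)-S^0_\eta(\Gamma z,\cdot)\|_{\rm TV}=0.\tag{24}$$

Now let $\Gamma z\to w$. By Lemma 8 and the absence of atoms, $Q^n(z,\cdot)\to S_t(w,\cdot)$ weakly. Choose a continuous cutoff $1_{K_R}\le\chi\le1_{K_{2R}}$, and write

$$Q^n=Q^{n-n'}\chi\,Q^{n'}+Q^{n-n'}(1-\chi)\,Q^{n'}.$$

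The limiting mass of the second term is at most the probability that $\zeta>t$ and the diffusion leaves $K_R$ by time $t$. This is small for large $R$, uniformly in $\eta$.

By Eq. (24), for small $\eta$ the first term is close in total variation to $Q^{n-n'}\chi S^0_\eta(z,\cdot)$. The density and total mass of this last measure converge, by weak convergence at time $t-\eta$. It therefore converges in total variation, by Scheffé's lemma. Thus $Q^n(z,\cdot)$ is Cauchy in total variation along our sequence, and its limit must be $S_t(w,\cdot)$.

Since the sequence was arbitrary, a diagonal argument shows that $S_t(w,\cdot)$ is jointly continuous in $(t,w)$ in total variation, and that convergence is locally uniform in $w$. Lemma 10 makes $Q^n1$, and hence $S_t1$, uniformly small outside a large square. This proves norm convergence and norm continuity. Compactness follows from the Arzelà-Ascoli theorem. ∎

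### C. Spectrum of the limit

The Feller semigroup $S_t$ is compact for $t>0$. Its generator extends

$$\mathcal L=Y\partial_X+\operatorname{sign}(X)|X|^\gamma\partial_Y+\tfrac12\partial_Y^2.$$

By the theory of compact semigroups [19], the spectrum of $-\mathcal L$ consists of eigenvalues $\lambda_k$ of finite multiplicity, with finitely many in each half-plane $\operatorname{Re}\lambda_k\le M$. The nonzero eigenvalues of $S_t$ are the numbers $e^{-t\lambda_k}$.

Full support and continuity give $S_1u\ge cu$ for any nonzero $u\ge0$ in $C_c(\mathbb R^2)$, with $c>0$ depending on $u$. So $S_1$ has a positive spectral radius $e^{-\lambda}$. The Krein-Rutman theorem provides a nonnegative eigenfunction $\varphi\in C_0$ and a finite positive eigenmeasure $\varphi^*$. By full support, $\varphi>0$ and $\varphi^*$ charges every open set. Evaluating $S_1\varphi$ at a maximum of $\varphi$ shows that $\lambda>0$.

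Suppose $S_1u=\rho u$ with $|\rho|=e^{-\lambda}$. Then $S_1|u|\ge e^{-\lambda}|u|$, and integration against $\varphi^*$ forces equality. Hence $u$ has constant argument and $\rho=e^{-\lambda}$. The eigenfunction $u-c\varphi$ with zero $\varphi^*$-mean must then vanish, so the eigenspace is one-dimensional. There is no Jordan block, since $\varphi^*(\varphi)>0$.

Normalize $\varphi^*(\varphi)=1$. We obtain $S_t=e^{-\lambda t}(\varphi\otimes\varphi^*+O(e^{-ct}))$ in norm. Since $|S_1u|\le\|u\|_\infty S_11$ and $S_11$ is integrable, this expansion can be integrated. Together with Proposition 9, it gives

$$\Phi(t)\sim\Phi_0\,t^{-\alpha}\quad(t\to0),\qquad \Phi(t)\sim\Phi_\infty\,e^{-\lambda t}\quad(t\to\infty),\tag{25}$$

where $\Phi_\infty=\varphi^*(1)\int\varphi\,dw\in(0,\infty)$. The objects $\lambda_k$, $\lambda$ and $\Phi$ depend only on $\gamma$.

## VI. Asymptotic decays

We now combine the global estimate of section IV with the local limit of section V.

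**Theorem 1 (approach to equilibrium).** *Let $\epsilon\to0$ and $n/t_c\to t\in(0,\infty)$. With the identification given by $\Gamma$,*

$$\sup_{z\in\mathbb T^2}\big\|P^n(z,\cdot)-S_t(\Gamma z,\cdot)-\big(1-S_t1(\Gamma z)\big)\mu\big\|_{\rm TV}\to0.$$

*Moreover,*

$$\sup_zd_n(z)\to\sup_w\mathbf P^1_w(\zeta>t),\qquad \|P^n-\Pi\|_{L^p}\to\|S_t\|_{L^p}\quad(1<p<\infty).$$

*These limits are positive for every $t$, tend to 1 as $t\to0$, and tend to 0 as $t\to\infty$. In particular, the mixing time and the $L^2$ dissipation time have exact order $\epsilon^{-\beta}$, and there is no cutoff.*

*Proof.* Split according to whether $\tau\le n-m$, $n-m<\tau\le n$, or $\tau>n$. In the first case the chain has reached equilibrium up to $O(\epsilon^\theta)$, by Proposition 7. The second case has probability $h_{n-m}-h_n$, which tends to zero uniformly by Proposition 11. Thus

$$\|P^n-\Pi-Q^n(I-\Pi)\|\to0.\tag{26}$$

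Proposition 11 now gives the first assertion.

The measures $S_t(w,\cdot)$ are uniformly tight, while $\mu(\Gamma^{-1}K_R)\to0$. Hence $d_n(z)=S_t1(\Gamma z)+o(1)$ uniformly in $z$.

The operators $Q^n$ are $L^1$ contractions, and so is $S_t$, by Fatou's lemma. Riesz-Thorin interpolation therefore transfers Eq. (26) and Proposition 11 to $L^p$. Also $\|Q^n\Pi\|_{L^p}=\|h_n\|_p\to0$. This proves the $L^p$ limit.

Positivity follows from full support. The limit as $t\to0$ follows from path continuity and Fatou's lemma. The limit as $t\to\infty$ follows from $\lambda>0$ and interpolation. ∎

Let $\mathcal B_0$ be the space of bounded functions with zero mean.

**Theorem 2 (slow eigenvalues).** *Let $M>0$ differ from every $\operatorname{Re}\lambda_k$. As $\epsilon\to0$, the eigenvalues of $P$ on $\mathcal B_0$ with modulus greater than $e^{-M/t_c}$ are, with multiplicities,*

$$\exp\big[-(\lambda_k+o(1))/t_c\big],\qquad \operatorname{Re}\lambda_k<M.$$

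*The leading one, $\rho_\epsilon$, is simple, real and positive, and*

$$1-\rho_\epsilon\sim\lambda\,(\varsigma\epsilon/b)^{(2\gamma-2)/(3\gamma+1)}.$$

*Proof.* Put $M_n=P^n-\Pi+(I-\Pi)Q^n\Pi$. This operator has range in $\mathcal B_0$ and equals $P^n$ there, so it has the same nonzero spectrum as $P^n|_{\mathcal B_0}$. Since $\|\Pi Q^n\|\le\phi_n\to0$, Eq. (26) gives $\|M_n-S_t\|\to0$ when $n/t_c\to t$. Under norm convergence, the spectrum is upper semicontinuous and isolated eigenvalues of finite multiplicity converge with their multiplicities [20].

It remains to extract $n$th roots. Norm continuity of $S_t$ provides $\eta>0$ such that

$$\|(P^{N+j}-P^N)|_{\mathcal B_0}\|\le e^{-2M}/2\qquad(0\le j\le\eta t_c).$$

An eigenvalue with $|\rho|>e^{-M/t_c}$ therefore satisfies $|\rho^j-1|\le1/2$ for all such $j$. This forces $|\arg\rho|\le C/t_c$. All the numbers $-t_c\log\rho$ and the relevant $\lambda_k$ thus lie in one bounded rectangle. Apply the spectral convergence with $t$ so small that $z\mapsto e^{-tz}$ is injective near that rectangle.

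The leading eigenvalue is simple and has no other eigenvalue of equal modulus. It is real because $P$ is real, and positive because its argument is small. ∎

**Theorem 3 (survival probability).** *Let $\Omega$ be a sufficiently small fixed neighborhood of the origin. If $\epsilon\to0$ and $n\to\infty$ with $n=O(t_c)$, then*

$$\mu(\Omega)\,p_\Omega(n)\sim(b/2\pi)^2\,t_c^{-\alpha}\,\Phi(n/t_c).$$

*Its long-time decay rate, $-\lim_{n\to\infty}n^{-1}\log p_\Omega(n)$, is asymptotic to $\lambda/t_c$.*

*Proof.* Take $\Omega\subset U$. By Lemma 1 there is a constant $L$ such that staying in $U$ during $[-L,n+L]$ implies staying in $\Omega$ during $[0,n]$. Hence $\phi_{n+2L}\le\mu(\Omega)p_\Omega(n)\le\phi_n$, and Proposition 9 gives the first assertion.

Since $p_1\le C\epsilon^{-2}$, we have $\phi_n\le\|Q^n\|\le C\epsilon^{-2}\phi_{n-1}$. So $\phi_n^{1/n}$ tends to the spectral radius of $Q$. By Proposition 11, the $N$th power of this radius tends to $e^{-\lambda}$. ∎

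Define $t_\epsilon$ by $\rho_\epsilon=e^{-\lambda/t_\epsilon}$. Theorem 2 says that $t_\epsilon\sim t_c$.

**Theorem 4 (correlations).** *Let $A,B$ be bounded, measurable and continuous at the origin. Put $\hat A=A(0)-\mu(A)$ and $\hat B=B(0)-\mu(B)$. For every $a>(\gamma-1)/(2\gamma)$,*

$$\lim_{\epsilon\to0}\ \sup_{n\ge\epsilon^{-a}}\left|\frac{C_{AB}(n)}{(b/2\pi)^2\,t_\epsilon^{-\alpha}\,\Phi(n/t_\epsilon)}-\hat A\hat B\right|=0.$$

*In particular, for $\epsilon^{-a}\le n\ll t_c$,*

$$C_{AB}(n)=(b/2\pi)^2\,\Phi_0\,\big(\hat A\hat B+o(1)\big)\,n^{-(\gamma+3)/(\gamma-1)},$$

*with $\Phi_0$ given by Eq. (20).*

*Proof.* We may assume $a<\beta$, as in section II. First let $\epsilon^{-a}\le n\le Lt_c$, with $L$ fixed. Then $m=o(n)$.

*An $L^1$ bound.* For $v\in\mathcal B_0$ we have $P^kv(z)=\int(p_k(z,z')-1)v(z')\,d\mu(z')$. Integrate the absolute value over $z$, and use Eq. (7) and Eq. (19) for the starred chain. For $k\ge2m$ this gives

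$$\|P^kv\|_1\le2\int|v|\;h^*_{k-m}\circ\mathcal R\;d\mu+C\epsilon^\theta\|v\|_1.\tag{27}$$

Fix an integer $K$ with $K\theta\ge\alpha\beta$, and iterate Eq. (27) $K$ times with $k=\lfloor n/K\rfloor$. Equation (13) yields

$$\|P^nv\|_1\le Cn^{-\alpha}\|v\|_\infty.\tag{28}$$

The same bound holds at times between $n/2$ and $n$.

*The leading term.* Let $u=A-\mu(A)$, and define

$$v_j=P^ju-\hat A\,(h_j-\phi_j)\in\mathcal B_0,\qquad n/2\le j\le n.$$

Equations (13) and (28) give $\|v_j\|_1\le Cn^{-\alpha}$.

On $\{\tau>j+m\}$, apply Lemma 1 to the window $[j-\ell_*,j+\ell_*]$. It places $z_j$ within $o(1)$ of the origin, so $u(z_j)=\hat A+o(1)$. The event $\{\tau\le j-m\}$ contributes $O(\epsilon^\theta)$ to $P^ju$, by Proposition 7. Consequently, uniformly on the torus,

$$|v_j|\le o(1)+C(h_{j-m}-h_{j+m}).$$

Fix a small $\eta>0$, and take $k=\lfloor\eta n\rfloor$ and $j=n-k$. Equations (27) and (13) give

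$$\|P^kv_j\|_1\le o(1)\,(\eta n)^{-\alpha}+Cm\,n^{-\alpha-1}+C\epsilon^\theta n^{-\alpha}=o(n^{-\alpha}).$$

On the other hand,

$$v_n=P^kv_j+\hat A\,\big[(P^kh_j-h_n)-(\phi_j-\phi_n)\big].$$

The function $P^kh_j-h_n$ is nonnegative, and its integral is $\phi_j-\phi_n\le C\eta\,n^{-\alpha}$. Since $\eta$ is arbitrary, $\|v_n\|_1=o(n^{-\alpha})$.

By the tightness in Proposition 9, $\int Bh_n\,d\mu=(B(0)+o(1))\phi_n$. Therefore

$$C_{AB}(n)=\hat A\hat B\,\phi_n+o(n^{-\alpha}).$$

Equation (21) proves the theorem for $n\le Lt_c$. In this range, replacing $t_c$ by $t_\epsilon$ costs a factor $1+o(1)$, by continuity of $\Phi_\sigma$.

*Long times.* We have $M_N\to S_1$ in norm, and $e^{-\lambda}$ is a simple, strictly dominant eigenvalue of $S_1$. The resolvents of $M_N$ are thus uniformly bounded on a circle separating it from the rest of the spectrum. Hence, uniformly in $\epsilon$ and $k$,

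$$\|P^ku-\rho_\epsilon^k\,\Pi_\epsilon u\|_\infty\le C\rho_\epsilon^k\,e^{-ck/t_c},$$

where $\Pi_\epsilon$ is the eigenprojection of $\rho_\epsilon$.

The remainder belongs to $\mathcal B_0$. Apply $P^N$ to it and use Eq. (28). For $n\ge2N$ we obtain

$$t_c^\alpha\,\rho_\epsilon^{-n}\,C_{AB}(n)=c_\epsilon+O(e^{-cn/t_c}),\qquad c_\epsilon=t_c^\alpha\int B\,\Pi_\epsilon u\,d\mu.$$

Evaluate this at $n=\lfloor Lt_c\rfloor$, where the theorem is already proved. Let $\epsilon\to0$ and then $L\to\infty$. By Eq. (25), $c_\epsilon\to(b/2\pi)^2\Phi_\infty\hat A\hat B$.

Since $\rho_\epsilon^n=e^{-\lambda n/t_\epsilon}$, Eq. (25) now shows that the error for $n\ge Lt_c$ is uniformly small when $L$ is large and $\epsilon$ is small. ∎

## VII. Conclusions

For every $\gamma>1$, the slow relaxation of the noisy map is governed by the explosion of the diffusion (2). The global dynamics only has to restore equilibrium after each laminar phase, and it does so in a time much shorter than $t_c$. Apart from $\gamma$, the map and the noise enter the leading behavior only through $b$ and $\varsigma$.

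This proves the crossover exponent predicted in [1], and the equality of the exponential rates of survival and correlations observed there numerically. It also supplies the amplitude of the power law, the scaling function, the limiting distance to equilibrium and the slow spectrum.

Two limitations remain. Theorem 4 does not cover times up to $\epsilon^{-(\gamma-1)/(2\gamma)}$, so it makes no claim about correlations of the noiseless map. Also, $\lambda$ is characterized as a principal eigenvalue, but we have no closed form for it.

## References

[1] R. Artuso, L. Cavallasca and G. Cristadoro, *Intermittency in two dimensions*, arXiv:0712.3191; Phys. Rev. E **77**, 046206 (2008).

[2] J. D. Meiss, Rev. Mod. Phys. **64**, 795 (1992).

[3] E. G. Altmann and A. Endler, *Noise-enhanced trapping in chaotic scattering*, arXiv:1008.3935.

[4] J. R. Homan and J. D. Meiss, *Recurrence and stickiness in the noisy Harper map*, arXiv:2510.01133.

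[5] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[6] J.-P. Eckmann, L. Thomas and P. Wittwer, J. Phys. A **14**, 3153 (1981).

[7] J. E. Hirsch, B. A. Huberman and D. J. Scalapino, Phys. Rev. A **25**, 519 (1982).

[8] E. Floriani, R. Mannella and P. Grigolini, Phys. Rev. E **52**, 5910 (1995).

[9] R. Artuso and A. Prampolini, Phys. Lett. A **246**, 407 (1998).

[10] C. Liverani and M. Martens, *Convergence to equilibrium for intermittent symplectic maps*, arXiv:math/0503022.

[11] P. Eslami and C. Liverani, *Mixing rates for symplectic almost Anosov maps*, arXiv:2003.07551.

[12] A. Fannjiang, S. Nonnenmacher and L. Wołowski, *Dissipation time and decay of correlations*, arXiv:math/0311209.

[13] Y. Feng and G. Iyer, *Dissipation enhancement by mixing*, arXiv:1806.03699.

[14] N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, 2006).

[15] P. L. Krapivsky and B. Meerson, *Finite-time blowup of a Brownian particle in a repulsive potential*, arXiv:2502.11796.

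[16] T. Lelièvre, M. Ramil and J. Reygner, Stoch. Process. Appl. **144**, 173 (2022).

[17] V. Bally and L. Caramellino, Bernoulli **22**, 2442 (2016).

[18] V. Konakov, S. Menozzi and S. Molchanov, Ann. Inst. H. Poincaré Probab. Stat. **46**, 908 (2010).

[19] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Chapters IV and V.

[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chapter IV, §3.
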